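# The asymptotically exact bound on treedepth in terms of pathwidth and longest path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(p,L)$ be the largest treedepth of a graph with pathwidth at most $p$ and no path on more than $L$ vertices. Hatzel, Joret, Micek, Pilipczuk, Ueckerdt and Walczak proved that $f(p,L)$ is at most roughly $10p\log_2L$. We show that, uniformly for $L\ge 2p$,
$$f(p,L)=p\log_2\frac Lp+O\Big(p\sqrt{\log_2\frac Lp}\,\Big).$$
This determines the order of $f$ in the whole range, and its leading constant whenever $L/p\to\infty$. For fixed $p$, we determine $f$ up to an additive constant.

## 1. Introduction

Graphs are finite and simple, and logarithms are binary. We write $\operatorname{td}(G)$ for treedepth and $\operatorname{lp}(G)$ for the number of vertices of a longest path. Both are $0$ for the empty graph.

**Previous results.** Depth-first search gives $\operatorname{td}(G)\le\operatorname{lp}(G)$. Suppose $G$ has pathwidth less than $a$ and no $2^b$-vertex path. The work of Czerwiński, Nadara and Pilipczuk [2] gives $\operatorname{td}(G)=O(a^2b)$. Groenland, Joret, Nadara and Walczak [5] conjectured the bound $O(ab)$. Hatzel, Joret, Micek, Pilipczuk, Ueckerdt and Walczak [6] proved
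$$\operatorname{td}(G)\le 10ab,$$
which is, to our knowledge, the best previous bound. They also gave examples with treedepth at least $\frac a2(b-\log a)$. These bounds differ by a factor of about $20$ when $b\gg\log a$, and by an unbounded factor when $b=(1+o(1))\log a$.

**New results.** We close both gaps.

**Theorem 1.** *Let $L\ge p\ge1$ be integers and let $x=\log(L/p)$. Then*
$$p(x-2)\le f(p,L)\le p\big(x+37\sqrt x+204\big).$$

Thus $f(p,L)=(1+o(1))\,p\log(L/p)$ as $L/p\to\infty$, however $p$ varies. Since $K_p$ shows that $f(p,L)\ge p$, we also get $f(p,L)=\Theta(p\log(2L/p))$ for all $L\ge p$. For example, when $L\approx p\log p$, the previous upper bound was $O(p\log p)$, whereas the true value is $(1+o(1))\,p\log\log p$.

We have not optimized the lower-order constants. The next theorem complements Theorem 1 for small parameters. Part (ii) improves the bound of [6] for all positive integers $a,b$.

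**Theorem 2.**

(i) *With $p,L,x$ as above, $f(p,L)\le px+15p^2$. Hence $f(p,L)=p\log L+O_p(1)$.*

(ii) *For all positive integers $a,b$, every graph with pathwidth less than $a$ and no $2^b$-vertex path has treedepth at most $5ab$.*

By [5], a graph of treewidth less than $t$ with no complete binary tree of height $h$ as a minor has pathwidth $O(th)$. By Theorem 1, its treedepth is $O\big(th\log(2+\frac{L}{th})\big)$, where $L=\operatorname{lp}(G)$. This sharpens the bound $O(th\log L)$ of [2].

**Tools.** We use two published results. A path decomposition $(B_1,\dots,B_n)$ is *linked* if for all $u\le v$ there are $\min_{u\le w\le v}|B_w|$ disjoint $B_u$–$B_v$ paths.

**Theorem A** (Erde [3, Theorem 5.8]; see also [6, Theorem 4]). *Every graph has a linked path decomposition of minimum width.*

**Theorem B** (Briański, Joret, Majewski, Micek, Seweryn and Sharma [1, Lemma 4]). *Let $B$ be $K_2$ or a 2-connected graph, and let $y,z$ be distinct vertices of $B$. Then $B$ has a $y$–$z$ path with at least $\operatorname{td}(B-z)$ edges, and hence with at least $\operatorname{td}(B)$ vertices.*

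The use of linked decompositions and levels of intervals comes from [6], as does the sum-of-logarithms potential used for Theorem 2(i). Lemma 3 adapts the alphabetic code of Gilbert and Moore [4].

**Outline.** We descend randomly through intervals of a linked decomposition. If $k$ disjoint paths run through the current subgraph, each random bit costs about $k$ in treedepth (Section 3). After about $x$ bits, one of two things typically happens (Section 4). Either the longest path has become shorter by much more than $kL/p$, or almost all of the $k$ paths can be removed at cost $O(k)$, even though they may still contain about $k^2$ vertices. Summing over overlapping windows of the descent gives the leading constant $1$ (Section 5).

## 2. Preliminaries

An $A$–$B$ path meets $A$ exactly in its first vertex and $B$ exactly in its last. It may be a single vertex. For an induced subgraph $H'$ of $H$, let $\partial_HH'$ be the set of vertices of $H-V(H')$ with a neighbour in $H'$.

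To *remove* a set $Z$ from a graph $H$ means to pass to a component of $H-Z$ of maximum treedepth, or to the empty graph if $H-Z$ is empty. This lowers treedepth by at most $|Z|$.

Let $G$ have pathwidth at most $p$, where $p\ge1$. Fix a linked path decomposition $(B_1,\dots,B_n)$ with bags of size at most $p+1$. We may assume that consecutive bags are distinct. Put $X_0=X_n=\emptyset$ and $X_w=B_w\cap B_{w+1}$ for $0<w<n$. Then $|X_w|\le p$, and every path from $B_1\cup\dots\cup B_w$ to $B_{w+1}\cup\dots\cup B_n$ meets $X_w$.

An *interval* is $I=[u,v]$ with integers $0\le u<v\le n$. Its *inner points* are the integers strictly between $u$ and $v$. It is a *unit interval* if it has no inner point. Two intervals are *non-overlapping* if they share at most an endpoint.

Let $U(I)$ be the set of vertices that occur only in the bags $B_{u+1},\dots,B_v$. For an induced subgraph $H$ of $G$, write $H[I]=H[V(H)\cap U(I)]$. Non-overlapping intervals have disjoint sets $U(\cdot)$, and $\partial_H(H[I])\subseteq X_u\cup X_v$. For every inner point $w$,
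$$\operatorname{td}(H[u,v])\le|X_w\cap V(H)|+\max\{\operatorname{td}(H[u,w]),\operatorname{td}(H[w,v])\}.\tag{1}$$

A *crossing* of $I$ is an $X_u$–$X_v$ path. Its internal vertices lie in $U(I)$, its ends do not, and it meets $X_w$ for every inner point $w$.

The *level* $\lambda(I)$ is the minimum of $|X_w|$ over the inner points $w$ of $I$. For unit intervals we set $\lambda(I)=p$. Levels do not decrease when passing to subintervals.

If $I=[u,v]$ is not a unit interval, each of $B_{u+1},\dots,B_v$ contains $X_w$ for some inner point $w$. Hence there are $\lambda(I)$ disjoint $B_{u+1}$–$B_v$ paths. Shortening them gives $\lambda(I)$ disjoint $X_{u+1}$–$X_{v-1}$ paths, which we call a *linkage for $I$*. Each of these paths meets $X_w$ for every inner point $w$ of $I$.

**Lemma 3 (weighted search).** *Let $I$ be divided into consecutive intervals $J_1,\dots,J_q$ with positive weights $\omega_i$ of sum at most $\Omega$. Let $c\ge0$, and suppose that $|X_w\cap V(H)|\le c$ at each division point $w$. Then for some $i$,*
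$$\operatorname{td}(H[J_i])\ge\operatorname{td}(H[I])-c\big(\log(\Omega/\omega_i)+2\big).$$

*Proof.* Place consecutive segments of lengths $\omega_i/\Omega$ in $[0,1)$, and represent $J_i$ by the midpoint of the $i$th segment. Starting with the window $[0,1)$, repeatedly halve the window until it contains just one midpoint. If only one half contains midpoints, keep it. Otherwise keep the half for which the union $J$ of the represented intervals has the larger value of $\operatorname{td}(H[J])$. By (1), each halving loses at most $c$.

Suppose $J_i$ remains after $d\ge1$ halvings. The previous window contained another midpoint, so $2^{-(d-1)}\ge\omega_i/(2\Omega)$. Thus $d\le\log(\Omega/\omega_i)+2$. ∎

## 3. Branching

A *state* is a pair $(I,H)$, where $H$ is an induced subgraph of $G[I]$. Define
$$\mu(I,H)=\min\{|X_w\setminus V(H)|: w\text{ is an inner point of }I\},$$
with $\mu(I,H)=p$ for unit intervals. Then $\mu(I,H)\le\lambda(I)$, and $\mu$ does not decrease when $I$ and $H$ shrink.

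Fix an integer $s\ge4$ and put $N=2^s$. For a state $(I,H)$ and an interval $J=[u,v]\subseteq I$, put $k(J)=\lambda(J)-\mu(I,H)\ge0$. Call $J$ *good* for this state if

- **(G1)** $|X_u\cap V(H)|\le2k(J)$ and $|X_v\cap V(H)|\le2k(J)$;
- **(G2)** $\operatorname{td}(H[J])\ge\operatorname{td}(H)-(s+6)k(J)-5s\big(\lambda(J)-\lambda(I)\big)$.

**Lemma 4.** *If no unit interval is good, then there are $N$ pairwise non-overlapping good intervals.*

*Proof.* Suppose not. By the packing–covering duality for intervals, we can mark fewer than $N$ unit intervals so that every good interval contains a mark. We shall construct good intervals $I=J_0\supseteq J_1\supseteq\cdots$ such that the integers $k_i=k(J_i)$ satisfy
$$k_{i+1}>(1+1/s)k_i.\tag{2}$$
This is impossible, since $0\le k_i\le p$.

The interval $J_0=I$ is good. Suppose $J_0,\dots,J_i$ have been constructed, and let $\nu_j\ge1$ be the number of marks in $J_j$. Divide $J_i$ into *cells* at all inner points $w$ with
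$$|X_w|-\mu(I,H)\le(1+1/s)k_i.$$
At these points $|X_w\cap V(H)|\le(1+1/s)k_i$.

Merge each maximal run of unmarked cells into one part of weight $1$. Each marked cell is a part whose weight is its number of marks. The total weight is at most $2\nu_i+1\le4\nu_i$. Lemma 3 gives a part $J_{i+1}$, of weight $\nu_{i+1}$ say, with $1\le\nu_{i+1}\le\nu_i$ and
$$\operatorname{td}(H[J_i])-\operatorname{td}(H[J_{i+1}])\le(1+1/s)\,k_i\big(\log(\nu_i/\nu_{i+1})+4\big).$$

By (2), $k_j\le s(k_{j+1}-k_j)$ for $j<i$, so $\sum_{j\le i}k_j\le k_i+s(k_i-k_0)$. Also $\log\nu_0\le s$. Summing the losses gives
$$\begin{aligned}\operatorname{td}(H)-\operatorname{td}(H[J_{i+1}])&\le(1+1/s)\big((s+4)k_i+4s(k_i-k_0)\big)\\&\le(s+6)k_{i+1}+5s(k_{i+1}-k_0).\end{aligned}$$
This is (G2) for $J_{i+1}$. Condition (G1) holds because each endpoint of $J_{i+1}$ is an endpoint of $I$ or a division point from some step $j\le i$.

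So $J_{i+1}$ is good. It therefore contains a mark, is a single cell, and is not a unit interval. The definition of cells now gives (2). ∎

## 4. Light paths

Let $K$ be a connected graph and $k$ a positive integer. A block of $K$ is *heavy* if its treedepth exceeds $k$. A path in $K$ is *$(K,k)$-light* if it has at most $k$ vertices and no edge in a heavy block. We use the standard fact that a path with both ends in a block lies entirely in that block.

**Lemma 5.** *Let $Q_1,\dots,Q_q$ be disjoint $(K,k)$-light paths, where $q\le k$. Every connected induced subgraph $H$ of $K$ has a possibly empty induced subgraph $H'$, disjoint from all the $Q_i$, such that*
$$\operatorname{td}(H')\ge\operatorname{td}(H)-9k\qquad\text{and}\qquad|\partial_HH'|\le9k.$$

*Proof.* Assume $q\ge1$. It suffices to reach a graph avoiding all the $Q_i$ by successive removals of at most $9k$ vertices in total.

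Let $T$ be the incidence tree between all vertices and all blocks of $K$. Let $T_i$ be the path of $T$ joining the ends of $Q_i$. Its vertex nodes lie on $Q_i$, and its block nodes are exactly the blocks containing an edge of $Q_i$. In particular, the paths $T_i$ are edge-disjoint.

Let $Y$ be the set of ends of the $Q_i$, and let $T'$ be the minimal subtree of $T$ containing $Y$. All leaves of $T'$ lie in $Y$, and $|Y|\le2k$. Call a node *branching* if it has degree at least $3$ in $T'$. The degrees in $T'$ of the branching nodes sum to at most $6k$. Let $Z$ consist of $Y$, the branching vertex nodes, and the neighbours in $T'$ of the branching block nodes. Then $|Z|\le8k$.

Remove $Z$ from $H$, obtaining $C$. We may assume that $C$ meets some $Q_i$. The vertices of $C$, and all blocks containing any of them, lie in one component of $T-Z$. Let $D$ be the intersection of this component with $T'$, so $D$ is a subtree. Every vertex of $C\cap Q_i$ lies in a block that is a node of $T_i\cap D$.

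Suppose $D$ has no branching node. Then all its nodes have degree $2$ in $T'$, and none is in $Y$. Any $T_i$ meeting $D$ therefore contains every edge of $T'$ incident with $D$. So $C$ meets only one $Q_i$, and we remove its at most $k$ vertices.

Otherwise, by the choice of $Z$, the tree $D$ is a single block node $B$. This block is not heavy, and it contains $C\cap Q_i$ for every $i$. If $C\cap B$ is nonempty, it is connected, so it has a vertex whose deletion lowers $\operatorname{td}(C\cap B)$. Remove this vertex from $C$ and repeat. After at most $k$ repetitions the current graph avoids $B$, and hence avoids every $Q_i$. ∎

Now let $F$ be an induced subgraph of $G$, and let $K$ be a component of $F[J]$. If $Q\subseteq F$ is a crossing of $J$, then $Q\cap K$ is either empty or the path formed by all internal vertices of $Q$. We call the crossing *$(K,k)$-light* if $Q\cap K$ is empty or $(K,k)$-light.

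**Lemma 6.** *Let $F$ be an induced subgraph of $G$, let $k\ge1$ be an integer, and let $\Lambda>0$. Let $J_1,\dots,J_q$ be pairwise non-overlapping intervals, and let $K_i$ be a component of $F[J_i]$ with*
$$\operatorname{lp}(K_i)>\operatorname{lp}(F)-\Lambda k.$$
*Suppose a path $P\subseteq F$ contains, for every $i$, a crossing of $J_i$ but no $(K_i,k)$-light crossing of $J_i$. Then $q\le\Lambda+2$.*

*Proof.* Assume $q\ge3$ and order the intervals from left to right. The path $P$ meets every $K_i$, so it contains a $K_1$–$K_q$ path $P'$. Let $W$ be the union of all heavy blocks of $K_2,\dots,K_{q-1}$. Among the paths in $P'\cup W$ with the same ends as $P'$, choose $R$ with the fewest edges outside $W$. It is also a $K_1$–$K_q$ path.

For each component $C$ of $W$, the intersection $R\cap C$ is empty or a path. Otherwise we could replace the portion of $R$ between its first and last vertices in $C$ by a path in $C$, saving an edge outside $W$.

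For each component $C$ of $W$ containing an edge of $R$, choose a heavy block $B\subseteq C$ containing such an edge. Then $R\cap B$ is a path with distinct ends. By Theorem B, we can replace it by a path in $B$ with the same ends and more than $k$ vertices. These replacements take place in disjoint subgraphs, so they produce a $K_1$–$K_q$ path $R'$.

We claim that $R'$ has more than $k$ vertices in $K_i$ whenever $1<i<q$. This is clear if $R$ has an edge in a heavy block of $K_i$, so suppose it has none. Write $J_i=[u,v]$. Since $R$ joins $U(J_1)$ to $U(J_q)$, it contains a crossing $Q$ of $J_i$.

The vertices of $Q$ lie in $X_u\cup U(J_i)\cup X_v$, which is disjoint from every $K_h$ with $h\ne i$. Hence $Q$ has no edge in $W$, and its ends are outside $W$. Thus $Q\subseteq P'$, and so $Q$ is not light. As it has no edge in a heavy block, it has more than $k$ vertices in $K_i$. No replacement was made in $K_i$, so the claim follows.

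In a connected graph $K$, every vertex starts a path with at least $\operatorname{lp}(K)/2$ vertices: walk to a longest path and follow its longer side. Extending $R'$ in this way inside $K_1$ and $K_q$ gives
$$\operatorname{lp}(F)\ge\tfrac12\operatorname{lp}(K_1)+\tfrac12\operatorname{lp}(K_q)+(q-2)k>\operatorname{lp}(F)-\Lambda k+(q-2)k.$$
Hence $q<\Lambda+2$. ∎

## 5. The upper bound in Theorem 1

Assume $\operatorname{lp}(G)\le L$, and set
$$r=\lceil\sqrt x\,\rceil+1,\qquad s=r+9,\qquad N=2^s,\qquad\Lambda=\frac{sL}{p}=s2^x,\qquad\delta=\frac{\Lambda+4}{N^r}.$$

### The random descent

Start with the state $(I_0,H_0)=([0,n],G)$. For the state $(I_j,H_j)$, write $\ell_j=\lambda(I_j)$ and $m_j=\mu(I_j,H_j)$. For $j=0,1,\dots$, round $j$ is as follows. Only the choice in Step 2 is random, and all other choices follow fixed rules.

1. If some unit interval is good for $(I_j,H_j)$, stop and put $\tau=j$.

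2. Otherwise take $N$ pairwise non-overlapping good intervals, using Lemma 4. Choose $I_{j+1}$ uniformly among them. It is not a unit interval. Put $k_j=\ell_{j+1}-m_j$.

3. Fix a linkage $\mathcal L_j$ for $I_{j+1}$ in $G$. Let $\mathcal P_j$ be the set of its paths contained in $H_j$. Let $e_j$ be the number of its paths that meet $H_j$ but are not contained in $H_j$.

4. Let $H'_j$ be a component of $H_j[I_{j+1}]$ of maximum treedepth, or the empty graph if there is no component.

5. Put $i=j-r$. If $i<0$, or $k_i=0$, or $H'_j$ is empty, let $H_{j+1}=H'_j$. Otherwise let $K$ be the component of $H_i[I_{j+1}]$ containing $H'_j$. From each path in $\mathcal P_i$ that contains a $(K,k_i)$-light crossing of $I_{j+1}$, choose one such crossing. Apply Lemma 5 to their nonempty intersections with $K$. This gives $H_{j+1}\subseteq H'_j$ avoiding all the chosen crossings.

Lemma 5 applies in Step 5 because $|\mathcal P_i|\le k_i$. Indeed, some inner point $w$ of $I_{i+1}$ has $|X_w|=\ell_{i+1}$. Every path of $\mathcal P_i$ meets $X_w\cap V(H_i)$, which has at most $\ell_{i+1}-m_i=k_i$ vertices.

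The intervals shrink strictly, so $\tau\le n$. Set $k_j=e_j=0$ for $j<0$ and for $j\ge\tau$, and put
$$S=\mathbb E\sum_jk_j.$$

By (G1), (G2) and Lemma 5, for $j<\tau$ we have
$$|\partial_{H_j}H_{j+1}|\le4k_j+9k_{j-r},\tag{3}$$
$$\operatorname{td}(H_j)-\operatorname{td}(H_{j+1})\le(s+6)k_j+9k_{j-r}+5s(\ell_{j+1}-\ell_j).\tag{4}$$
A unit interval $J$ has $|U(J)|\le p+1\le2p$. So the stopping rule and (G2) give
$$\operatorname{td}(H_\tau)\le(s+8)p+5s(p-\ell_\tau).$$
Adding (4) over all $j<\tau$ and taking expectations, we obtain
$$\operatorname{td}(G)\le(s+15)S+(6s+8)p.\tag{5}$$
It remains to bound $S$.

### Few paths leave the current subgraph

**Claim 7.** $\displaystyle\mathbb E\sum_je_j\le\frac{26}{N-1}\,S.$

*Proof.* If the first and last bags containing a vertex $z$ are $B_\alpha$ and $B_\beta$, call $[\alpha-1,\alpha]$ and $[\beta-1,\beta]$ the *tips* of $z$.

Write $I_{j+1}=[u,v]$. A path counted by $e_j$ contains a vertex $z\in\partial_GH_j$, and $z$ occurs in one of $B_{u+1},\dots,B_v$. This is an $X_{u+1}$–$X_{v-1}$ path with at least two vertices, so $z\notin X_{u+1}\cap X_{v-1}$. Therefore $I_{j+1}$ contains a tip of $z$. Distinct paths give distinct vertices $z$.

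Let $Z_i=\partial_{H_i}H_{i+1}$ for $i<\tau$, and let $Z_i=\emptyset$ otherwise. Then $\partial_GH_j\subseteq\bigcup_{i<j}Z_i$.

Condition on rounds $0,\dots,i$, which determine $Z_i$. In each later round, at most one of the $N$ available intervals contains a given unit interval. So for $j>i$, the probability that $I_{j+1}$ is defined and contains a given tip is at most $N^{-(j-i)}$. By (3),
$$\mathbb E\sum_je_j\le\sum_i2\,\mathbb E|Z_i|\sum_{j>i}N^{-(j-i)}\le\frac{2\cdot13\,S}{N-1}.\qquad∎$$

### Progress over a window

Define
$$\Phi_j=p-m_j+\frac{\operatorname{lp}(H_j)}{\Lambda}\quad\text{for }0\le j\le\tau,\qquad\Phi_j=0\quad\text{for }j>\tau.$$
Both $p-m_j$ and $\operatorname{lp}(H_j)$ are nonnegative and nonincreasing, so the same holds for $\Phi_j$. Also $\Phi_0\le(1+1/s)p$.

**Claim 8.** *For every $i\ge0$,*
$$\mathbb E[\Phi_i-\Phi_{i+r+1}]\ge\mathbb E[(1-\delta)k_i-e_i].$$

*Proof.* Condition on rounds $0,\dots,i$. If $k_i=0$ there is nothing to prove, so assume $i<\tau$ and $k_i\ge1$. Put $j=i+r$ and $\Delta=\Phi_i-\Phi_{j+1}$. Consider the possible outcomes of rounds $i+1,\dots,j$. In each of the following cases, $\Delta\ge k_i$.

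- We have $\tau\le j$. Then $\Delta=\Phi_i\ge p-m_i\ge k_i$.
- Round $j$ is completed and $H'_j$ is empty. Then $m_{j+1}=\ell_{j+1}\ge\ell_{i+1}=m_i+k_i$.
- The component $K$ in Step 5 of round $j$ has $\operatorname{lp}(K)\le\operatorname{lp}(H_i)-\Lambda k_i$. Here we use $H_{j+1}\subseteq K$.

Call all other outcomes *critical*. Each has conditional probability exactly $N^{-r}$. Distinct critical outcomes have non-overlapping intervals $I_{j+1}$, since they choose non-overlapping intervals in the first round where they differ.

In a critical outcome, say that $P\in\mathcal P_i$ *fails* if it contains no $(K,k_i)$-light crossing of $I_{j+1}$. Let $\varphi$ be the number of failing paths, with $\varphi=0$ in non-critical outcomes.

A fixed $P\in\mathcal P_i$ meets $X_w$ for every inner point $w$ of $I_{i+1}$. So it contains a crossing of $I_{j+1}$ unless that interval shares an endpoint with $I_{i+1}$. This exception occurs in at most two critical outcomes. By Lemma 6 with $F=H_i$, the path $P$ fails in at most $\Lambda+2$ of the others. Hence
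$$\mathbb E\varphi\le|\mathcal P_i|\,\frac{\Lambda+4}{N^r}\le\delta k_i.$$

Now fix a critical outcome and an inner point $w$ of $I_{j+1}$. Every path of $\mathcal L_i$ disjoint from $H_i$ contains a vertex of $X_w\setminus V(H_{j+1})$. So does every non-failing path of $\mathcal P_i$, because its chosen crossing meets $X_w$ and avoids $H_{j+1}$. These are $\ell_{i+1}-e_i-\varphi$ disjoint paths in total. Thus
$$m_{j+1}\ge\ell_{i+1}-e_i-\varphi.$$

We have shown that $\Delta\ge k_i-e_i-\varphi$ in every outcome. Taking expectations proves the claim. ∎

### Conclusion

Sum Claim 8 over $i\ge0$. The differences telescope:
$$\sum_{i\ge0}(\Phi_i-\Phi_{i+r+1})=\Phi_0+\dots+\Phi_r\le(r+1)(1+1/s)p.$$
Together with Claim 7, this gives
$$\Big(1-\delta-\frac{26}{N-1}\Big)S\le(r+1)(1+1/s)p.$$

Since $(r-1)s\ge x$, we have $N^r\ge2^{x+s}$, and so $\delta\le2s/2^s$. Since $s\ge10$,
$$\delta+\frac{26}{N-1}\le\frac{5s}{2^s}\le\frac1{s+1}.$$
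Using $r+1=s-8$, we get
$$S\le(r+1)(1+1/s)^2p\le(r+3)p.$$
Finally, (5) and $r\le\sqrt x+2$ give
$$\operatorname{td}(G)\le\big((r+24)(r+3)+6r+62\big)p=(r^2+33r+134)\,p\le\big(x+37\sqrt x+204\big)p.\qquad∎$$

## 6. The lower bound in Theorem 1

We use the standard example of path powers. The graph $P_L^p$ has vertices $1,\dots,L$, two of which are adjacent when they differ by at most $p$. It has pathwidth at most $p$ and no path on more than $L$ vertices.

We claim that $\operatorname{td}(P^p_{2h+p})\ge\operatorname{td}(P^p_h)+p$ for $h\ge1$. Take an optimal elimination tree of $P^p_{2h+p}$, and let $Z$ be the set of vertices lying on every root-to-leaf path. Either $Z$ is the whole vertex set, or deleting $Z$ disconnects the graph. In both cases $Z$ contains $p$ consecutive integers. Deleting these $p$ vertices leaves a graph with an elimination forest whose height is smaller by $p$. This graph still contains $h$ consecutive integers, which proves the claim.

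By induction, $\operatorname{td}(P^p_L)\ge ip+1$ whenever $i\ge0$ and $L\ge2^i(p+1)-p$. Taking $i=\big\lfloor\log\frac{L+p}{p+1}\big\rfloor\ge x-2$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Both parts use the following *merging procedure*. Suppose an interval is divided into cells, and certain intervals are declared *poor*. Starting from the cells, repeatedly merge two consecutive parts whose union is poor. At the end, every part is a single cell or is poor. If there are $q$ parts, pairing consecutive parts gives $\lfloor q/2\rfloor$ non-overlapping intervals that are not poor.

### Part (i)

We descend in stages from $[0,n]$ to a unit interval. When the current non-unit interval first has level at least $i$, let $S_i$ be the vertex set of $i$ paths of a linkage for it. Then $|S_i|\le pL$, and $|S_i\cap X_w|\ge i$ for every inner point $w$ of this and all later intervals. Put $\nu_i(J)=|S_i\cap U(J)|$.

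Consider a stage with non-unit interval $I$. Let $\ell=\lambda(I)$. Let $m$ be the largest $i\le\ell$ with $\nu_i(I)=0$, or $0$ if there is none, and put $k=\ell-m$. Divide $I$ into cells at all inner points with $|X_w|=\ell$. At these points $|X_w\cap U(I)|\le k$. If $k=0$, then by (1) we can pass to a cell without losing treedepth.

If $k\ge1$, call $J$ poor when $\nu_i(J)=0$ for some $i$ with $m<i\le\ell$, and merge. For each $i$ in this range, the number of parts is at most $2\nu_i(I)+1$. Summing over the parts therefore gives $\sum_J(\nu_i(J)+1)\le4(\nu_i(I)+1)$. Define
$$\omega(J)=\prod_{i=m+1}^{\ell}(\nu_i(J)+1)^{1/k}.$$
Hölder's inequality gives $\sum_J\omega(J)\le4\omega(I)$. By Lemma 3, applied to $G[I]$, we can pass to a part $J$ with
$$\operatorname{td}(G[I])-\operatorname{td}(G[J])\le\sum_{i=m+1}^{\ell}\log\frac{\nu_i(I)+1}{\nu_i(J)+1}+4k.$$

Each stage reaches a unit interval or increases $\ell+m$, so there are at most $2p+1$ stages. For each $i$, the logarithmic terms sum to at most $\log(pL+1)\le x+2p-1$. The final graph has at most $p+1$ vertices. Hence
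$$\operatorname{td}(G)\le p(x+2p-1)+4p(2p+1)+p+1\le px+15p^2.\qquad∎$$

### Part (ii)

We prove by induction on $p$ that a graph $G$ with pathwidth at most $p$ and no $2^b$-vertex path satisfies
$$\operatorname{td}(G)\le(4b+5)p+1.\tag{6}$$
This is clear for $p=0$. For $p\ge1$, dividing $[0,n]$ at all inner points with $X_w=\emptyset$ gives an interval $I$ with $\lambda(I)\ge1$ and $\operatorname{td}(G[I])=\operatorname{td}(G)$.

While $I$ is not a unit interval, perform the following step. Let $k=\lambda(I)$, and let $A$ be the vertex set of a linkage for $I$, so $|A|<k2^b$. Divide $I$ into cells at all inner points with $|X_w|\le2k$. Call $J$ poor if $|A\cap U(J)|\le k$, and merge. There are fewer than $2^{b+1}$ parts. Binary search using (1) finds a part $J$ with
$$\operatorname{td}(G[J])\ge\operatorname{td}(G[I])-2k(b+1).$$
If $J$ is poor, stop. Otherwise $J$ is a cell, and we continue with $I=J$.

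The value of $k$ more than doubles between consecutive steps. So the total loss is at most $4k(b+1)$, where $k\le p$ is its last value. If we end at a unit interval, at most $p+1$ vertices remain, and (6) follows.

If we end at a poor interval $J$, then $G[J]-A$ has pathwidth at most $p-k$, since every bag meeting $U(J)$ contains at least $k$ vertices of $A$. By induction,
$$\operatorname{td}(G)\le4k(b+1)+k+(4b+5)(p-k)+1,$$
which is (6).

For $b\ge5$, (6) with $p=a-1$ gives $\operatorname{td}(G)\le5ab$. For $b\le4$, we have $\operatorname{td}(G)\le2^b-1\le5b\le5ab$. ∎
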